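# Elimination of imaginaries in arbitrary o-minimal structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the dense o-minimal structures that eliminate imaginaries, with or without parameters. This answers a question of Dinis and Edmundo. With parameters there is exactly one obstruction: Johnson's example, the universal cover of the projective line over a real closed field, with its full $\mathrm{PSL}_2$ symmetry. In particular, if an o-minimal structure defines no infinite field, every interpretable set is in definable bijection with a definable set. Without parameters, the only obstructions are families of translations, as in Pillay's example. We also show that every imaginary of an o-minimal structure is coordinatized by real elements and points of one-dimensional affine intervals.

## 1. Introduction

Let $M$ be an o-minimal structure whose order is dense and has no endpoints. An interpretable set is *eliminable* if it admits a definable injection into some $M^k$, parameters allowed. If every interpretable set is eliminable, $M$ has *parametric elimination of imaginaries*. A theory *eliminates imaginaries* if every imaginary is interdefinable, without extra parameters, with a real tuple.

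### Previous results

Expansions of ordered groups with a named positive element eliminate imaginaries [vdD, Ch. 6]. For general $M$, the following was known.

* Pillay [P1] gave sufficient conditions for elimination. He observed that $(\mathbb R,<,\,x-y=z-w)$ does not eliminate imaginaries. This failure disappears when parameters are named.
* Eleftheriou, Peterzil and Ramakrishnan [EPR] proved that interpretable groups and one-dimensional interpretable sets are eliminable. They asked whether all interpretable sets are.
* Johnson [J1, J2] gave a two-dimensional counterexample. He also showed that every imaginary is interdefinable with a real tuple over suitable independent parameters.
* Dinis and Edmundo [DE] characterized the o-minimal structures with definable Skolem functions. They asked for a characterization of elimination of imaginaries, parametric or not, and suggested that the examples of Pillay and Johnson might help.

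We show that, in a precise sense, these two examples are the only obstructions.

### Elimination with parameters

A **helix** in $M$ is a definable triple $(W,\iota,E)$ of the following kind. The set $W$ is an open interval, $\iota:W\to M$ is continuous and strictly increasing with $\iota x>x$, and $E\subseteq W\times M^4$. For each $a\in W$ there are an open neighbourhood $N\subseteq W$, a real closed field $R$ definable on an interval, and a definable map
$$\pi:\bigcup_{x\in N}[x,\iota x)\to\mathbb P^1(R)$$
such that, for all $x\in N$:

* **(H1)** $\pi$ maps $[x,\iota x)$ bijectively onto $\mathbb P^1(R)$, preserving the cyclic order.
* **(H2)** $E(x;y,z,y',z')$ holds if and only if $y,z,y',z'\in(x,\iota x)$ and $\pi z-\pi y=\pi z'-\pi y'$ in the affine line $\mathbb P^1(R)\setminus\{\pi x\}$.

The witnesses $(N,R,\pi)$ are required to come from one definable family.

The **Johnson quotient** of the helix is the set of pairs $(x,v)$, where $x\in W$ and $v$ is an $E(x;\cdot)$-class of pairs $y<z$ in $(x,\iota x)$. It has dimension two. The helix **splits** if some definable $g:W\to M$ satisfies $x<g(x)<\iota x$ for all $x$.

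Johnson's example is the case $W=\mathbb R$, where $\pi$ is the tangent function and $\iota$ is translation by its period.

**Theorem A.** *The following are equivalent.*

1. *$M$ has parametric elimination of imaginaries.*
2. *Every two-dimensional interpretable set is eliminable.*
3. *The Johnson quotient of every helix in $M$ is eliminable.*
4. *Every helix in $M$ splits.*

When these conditions fail, the proof finds a copy of the universal cover of some $\mathbb P^1(R)$ in an elementary extension. On this projective line, every element of $\mathrm{PSL}_2(R)$ is induced by an automorphism of the extension that fixes $M$.

**Corollary B.**

1. *If $M$ defines no infinite field, then $M$ has parametric elimination of imaginaries.*
2. *$M$ has definable Skolem functions, parameters allowed, if and only if it has parametric elimination of imaginaries and a saturated extension of $M$ has only finitely many trivial points.*

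The "only if" direction of (2) follows from [DE]. We include a short proof.

### Elimination without parameters

A **translation family** is a definable family $F$ of bijections $I\to J$ between two open intervals, all increasing or all decreasing, such that:

* **(T1)** for each $x\in I$, the map $f\mapsto f(x)$ is a bijection from $F$ onto an open interval;
* **(T2)** $fg^{-1}h=hg^{-1}f$ for all $f,g,h\in F$.

Pillay's example is the family $x\mapsto x+c$.

**Theorem C.** *$\mathrm{Th}(M)$ eliminates imaginaries if and only if the following holds in a saturated model $\mathbb U$. For every small $A\subseteq\mathbb U$, every $A$-definable translation family is a finite union of $A$-definable sets, each of which is a singleton or admits an $A$-definable injection into $\mathbb U$.*

### The structure of imaginaries

A **line** is an interpretable dense linear order without endpoints in which every definable subset is a finite union of points and intervals. An **affine interval** is a line with a definable quaternary relation that makes it abstractly isomorphic to a convex subset of an ordered abelian group with the relation $x-y=z-w$.

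**Theorem D.** *Let $e$ be an imaginary of dimension $n$ over a set $B$ of imaginaries. Then $e$ is interdefinable over $B$ with a tuple $(e_1,\dots,e_n)$ in which each $e_i$ is either real or a point of an affine interval definable over $Be_1\dots e_{i-1}$.*

Unlike Johnson's positive result, this uses no auxiliary parameters.

The proofs study intervals that contain no definable point. Section 4 shows that an uncoded imaginary produces such an interval, carrying a translation family. Section 5 shows that over a model this interval can be moved, and that the symmetry groups of its overlapping copies generate $\mathrm{PSL}_2$.

## 2. Conventions and quoted results

Fix a large saturated $\mathbb U\succ M$. From now on "definable" means definable in $\mathbb U^{\rm eq}$ with parameters, and $\operatorname{dcl}$ is computed in $\mathbb U^{\rm eq}$. Elements of $\mathbb U$ are called *real*. The letters $B,C$ denote small subsets of $\mathbb U^{\rm eq}$. We identify definable functions and germs with their codes.

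Finitely many $B$-definable lines, placed end to end with separating points and equipped with all $B$-definable relations, form an o-minimal structure. So monotonicity and cell decomposition hold for lines over $B$. In a $B$-definable line, the realizations of a nonalgebraic complete type over $B$ form an open convex set.

A **$B$-atom** is a nonempty $B$-definable open interval, in a $B$-definable line, that contains no point of $\operatorname{dcl}(B)$. Its points all have the same type over $B$. Thus *a $B$-definable property that holds at one point of a $B$-atom holds at all its points*.

By a *field* we mean a line with a definable ordered field structure. We use the following results.

**(F1) Dimension** (see [G], [J2]). Dimension extends to imaginaries. It is additive and definable in families, and types have extensions of the same dimension over larger sets. An imaginary has dimension $0$ over $B$ exactly when it is algebraic over $B$.

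**(F2) Trichotomy** [PS1]. A real point is *nontrivial* if it lies in an open interval $I$ with a definable continuous map $I^2\to\mathbb U$ that is strictly monotone in each variable. Three reals that are pairwise independent but dependent over some set are nontrivial. A nontrivial point is of one of two kinds.

* A *linear point* has a neighbourhood that can be identified with an interval in an ordered vector space over an ordered division ring, so that the definable subsets of its powers are the semilinear ones.
* A *field point* lies in an open interval that carries a field.

**(F3) Stable embeddedness.** Lines are stably embedded [HO]. Consequently, if $K$ is a $B$-definable line, then tuples with the same type over $B\cup K$ are conjugate under $\operatorname{Aut}(\mathbb U/BK)$, and elements fixed by this group lie in $\operatorname{dcl}(BK)$ [CH, Appendix].

**(F4) Fields.** A field is real closed, has definable choice, and has no nontrivial definable automorphism [vdD]. Two fields with a definable bijection between some of their open intervals are definably isomorphic, by [OPP] and (F3).

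**(F5)** [EPR].

* (a) Interpretable groups and one-dimensional interpretable sets are eliminable.
* (b) Let $a\in\mathbb U$ and $a<b\le+\infty$. Suppose that every $(a,y)$ with $a<y<b$ admits a definable group-interval structure, for example that of an interval $(-r,r)$ in a divisible ordered abelian group. Then some $(a_1,b)$ is a generalized group-interval and has definable choice with parameters [EPR, §§3–4]. In particular, some definable $g$ satisfies $x<g(x)<b$ on $(a_1,b)$.

**(F6) Groups.** Definable groups satisfy the descending chain condition on definable subgroups [P2]. Torsion-free definable groups are solvable [PS2]. By (F5a), both statements apply in $\mathbb U^{\rm eq}$. A definable ordered group on a line has no proper nontrivial definable subgroup, and a definable ordered division ring on a line is a real closed field [vdD, Ch. 1].

**Lemma 2.1.** *Every sort of $\mathbb U^{\rm eq}$ has a $\emptyset$-definable linear order. Hence algebraic and definable closure coincide.*

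*Proof.* We order the definable subsets of $\mathbb U^n$, definably in families, by induction on $n$. For $n=0$, put the empty set first.

For distinct $Z,Z'\subseteq\mathbb U^{n+1}$, consider their fibres over the first coordinate. Put $Z\prec Z'$ if $Z_x\prec Z'_x$ on a nonempty initial segment of $\{x:Z_x\ne Z'_x\}$. Given finitely many sets, partition $\mathbb U$ into finitely many points and intervals on which all comparisons of their fibres are constant. The relation is then a finite lexicographic order, so it is linear.

Apply this to the classes of a $\emptyset$-definable equivalence relation. ∎

In particular, if $\dim(d/B)=1$ and $d'\in\operatorname{dcl}(Bd)\setminus\operatorname{dcl}(B)$, then $d$ and $d'$ are interdefinable over $B$. We call this *exchange*.

## 3. Galois groups of intervals

A definable set is **field-internal** if it admits a definable injection into $R^n$ for some field $R$. By (F5a) and monotonicity, we may take the domain of $R$ to be an interval of $\mathbb U$.

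Definable images of field-internal sets are field-internal, by definable choice. A set with a definable finite-to-one map to a field-internal set is also field-internal: enumerate the fibres using Lemma 2.1.

**Lemma 3.1.** *Let $z$ be real. Let $\mathcal G$ be a definable family of germs, on one side of $z$, of real functions tending to $z$ at $z$. If $z$ is linear, then $\mathcal G$ is finite. If $z$ is a field point, then $\mathcal G$ is field-internal.*

*Proof.* Let $N$ be the neighbourhood given by (F2). By (F3) and compactness, the traces on $N^2$ of the representing functions are parametrized by a definable subset of some $N^k$. This proves the field case. In the linear case the family is semilinear, so only finitely many slopes occur. The slope and the limit determine the germ. ∎

Write $\operatorname{Aff}^+(R)$ for the group of maps $x\mapsto\lambda x+\mu$ with $\lambda>0$. Its commutator subgroup is the group of translations. The next lemma is known (compare [PPS]).

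**Lemma 3.2.** *Let a definable group $G$ act definably and faithfully on a line $D$ by increasing maps.*

* (a) *The components of the complement of the fixed set are open intervals, and each is an orbit.*
* (b) *If the action is transitive, then either $G$ is abelian and acts regularly, or $D$ carries a field $R$ with $G=\operatorname{Aff}^+(R)$.*

*Proof.* (a) The orbit of a non-fixed point is infinite. So it contains an interval, and by homogeneity it is open. Each component is invariant and is partitioned into open definable orbits. It is therefore a single orbit.

(b) The group $G$ is torsion-free, hence solvable. So it has a nontrivial definable abelian normal subgroup $V$, namely the centre of the centralizer of the last nontrivial derived subgroup. The fixed set of $V$ is $G$-invariant, hence empty. By (a), $V$ is transitive, so it is regular.

Choose an origin $0$ and identify $D$ with the ordered group $V$. The stabilizer $G_0$ acts by automorphisms of $V$. If $G_0=1$ we are done.

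Otherwise, note that every definable endomorphism of $V$ is zero or bijective, by (F6). So $G_0$ acts freely on $V^{>0}$, and transitively by (a). Every definable endomorphism agrees at a chosen positive element with a member of $\{0\}\cup\pm G_0$, and therefore equals it. Thus $\{0\}\cup\pm G_0$ is a definable ordered division ring, which evaluation identifies with $V$. It is a field $R$, and $G=V\rtimes G_0=\operatorname{Aff}^+(R)$. ∎

For a $B$-definable set $X$, put
$$\operatorname{Gal}(X/B)=\{\sigma|_X:\ \sigma\in\operatorname{Aut}(\mathbb U/B)\text{ and }\sigma|_X\text{ is definable}\}.$$
The stabilizer of $d\in X$ in this group is $\operatorname{Gal}(X/Bd)$. The next proof uses the standard binding group construction (see [H, Appendix B]).

**Lemma 3.3.** *Let $X$ be infinite, $B$-definable and field-internal, and put $G=\operatorname{Gal}(X/B)$.*

* (a) *$G$ and its action are $B$-definable. There is a $B$-definable field $K$ such that $G$ is the group induced on $X$ by $\operatorname{Aut}(\mathbb U/BK)$.*
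* (b) *Let $D\subseteq X$ be a $B$-definable line. The fixed points of $G$ in $D$ lie in $\operatorname{dcl}(BK)$, and the other orbits in $D$ are $B$-atoms. For $C\supseteq B$, no $C$-atom in $D$ contains a fixed point. In particular, every $B$-atom in $D$ is an orbit.*

*Proof.* (a) Varying parameters gives a $B$-definable family of fields $R_t$ on real intervals, with injections $X\to R_t^n$. Since $X$ is infinite, any two of these fields have intervals in definable bijection. By (F4) there is a unique definable isomorphism between them. By compactness these isomorphisms are uniformly definable. Identifying the fields along them gives a $B$-definable field $K$ and a nonempty $B$-definable family $S$ of injections $X\to K^n$.

Let $G^*$ be the group of permutations $g$ of $X$ with $S\circ g=S$. Each has the form $h^{-1}h'$ with $h,h'\in S$, so $G^*$ is $B$-definable. It acts on $S\times K^m$ by $(h,k)\mapsto(hg^{-1},k)$. Let $G_1$ be the subgroup preserving every $B$-definable subset of every $S\times K^m$. By the descending chain condition, $G_1$ is $B$-definable.

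If $\sigma\in\operatorname{Aut}(\mathbb U/BK)$, then $\sigma(h)=h\circ(\sigma|_X)^{-1}$ for $h\in S$, so $\sigma|_X\in G_1$. Conversely, if $g\in G_1$ and $h\in S$, then $h$ and $hg^{-1}$ have the same type over $BK$. By (F3), some $\sigma\in\operatorname{Aut}(\mathbb U/BK)$ sends $h$ to $hg^{-1}$, and then $\sigma|_X=g$. So $G_1$ is the group induced by $\operatorname{Aut}(\mathbb U/BK)$, and $G_1\subseteq G$.

Finally, suppose that $\sigma\in\operatorname{Aut}(\mathbb U/B)$ is definable on $X$. Choose a definable injection $j:K\to X$. Then $\sigma|_K=\sigma(j)^{-1}\circ\sigma|_X\circ j$ is a definable field automorphism, hence the identity. So $G=G_1$.

(b) The first assertion follows from (F3) and Lemma 3.2(a). Suppose a $C$-definable interval $I$ contains a fixed point $\varphi(k)$, with $\varphi$ a $B$-definable function and $k\in K^m$. By definable choice in $K$, the nonempty set $\varphi^{-1}(I)$ has a $C$-definable point. So does $I$. ∎

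## 4. From imaginaries to translation families

### 4.1. Reduction to dimension one

We need the following form of monotonicity: *a definable injection $\gamma$ from a real interval into any definable linear order is piecewise strictly monotone.*

Indeed, by o-minimality each point is a strict local minimum, a strict local maximum, a point of local increase, or a point of local decrease. There is no interval of strict local minima. If there were, the endpoints of the largest interval around $t$ on which $\gamma(t)$ is minimal would be continuous at a generic $t$, and two nearby points would each have the smaller value. The same applies to maxima. On an interval of local increase or local decrease, the usual supremum argument gives monotonicity.

Collapsing intervals of small dimension, as in the next proof, is an idea from the study of definable linear orders [R].

**Proposition 4.1.** *If $e\notin\operatorname{dcl}(B)$, then some $d\in\operatorname{dcl}(Be)\setminus\operatorname{dcl}(B)$ lies on a one-dimensional $B$-definable line.*

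*Proof.* Let $m=\dim(e/B)\ge1$. Let $X\ni e$ be $B$-definable of dimension $m$, ordered by Lemma 2.1. Put $u\sim v$ if the closed interval between $u$ and $v$ has dimension less than $m$. This is a $B$-definable equivalence relation with convex classes.

Every class has dimension less than $m$. Otherwise take three independent generic points of the class. The middle one has dimension $m$ over the other two, a contradiction.

Let $Y=X/{\sim}$ with the induced order, and let $d$ be the class of $e$. Then $d\notin\operatorname{dcl}(B)$. Every convex subset of $Y$ with at least two points has a preimage of dimension $m$. Consequently $Y$ is dense, and:

$(\dagger)$ *A definable family of pairwise disjoint convex subsets of $Y$, each with at least two points, is finite.*

Call a convex subset of $Y$ a *chart* if it is the image of a real open interval under a definable strictly monotone map. We claim that the image of a definable injection $\gamma$ from a real interval into $Y$ is a finite union of points and charts.

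We may assume that $\gamma$ is monotone, say increasing. The sets
$$Z_t=\{y:\gamma(t')<y<\gamma(t'')\text{ whenever }t'<t<t''\}$$
are convex and pairwise disjoint, and $\gamma(t)\in Z_t$. By definable completeness of $\mathbb U$, they cover the convex hull of the image. By $(\dagger)$, all but finitely many are singletons. This proves the claim.

Every infinite definable set contains an injective definable image of a real interval. To see this, take a nonalgebraic element, add real parameters one at a time until it becomes definable, and apply exchange at the last step. So every infinite definable subset of $Y$ contains a chart.

It follows that every definable subset of $Y$ has finitely many convex components. Those with at least two points are finite in number by $(\dagger)$. The union of the others contains no chart, so it is finite.

Hence the set $P$ of realizations of $\operatorname{tp}(d/B)$ is convex. It is infinite, so it contains a chart. Put $k=\dim(d/B)$. By additivity, each class belonging to $P$ has dimension $m-k$. The preimage of the chart therefore has dimension $1+m-k$. This must equal $m$, so $k=1$.

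Thus $d$ lies in a one-dimensional $B$-definable convex set $Y_0\subseteq Y$. By (F5a) and the claim, $Y_0$ is a finite union of points and charts. So only finitely many definable cuts of $Y_0$ lack an endpoint. These cuts are invariant over $B$, hence $B$-definable. Cut $Y_0$ at them, take the piece containing $d$, and remove its extreme points. The result is the required line. ∎

### 4.2. Producing translations

**Proposition 4.2.** *Suppose that $\dim(d/B)=1$, that $d\in\operatorname{dcl}(Bxy)$ for some reals $x,y$, and that $d\notin\operatorname{dcl}(Bz)$ for every real $z$. Then there are $B$-atoms $I,J\subseteq\mathbb U$ consisting of nontrivial points, a $B$-definable set $D\ni d$, and a $B$-definable translation family $(f_s:I\to J)_{s\in D}$, parametrized injectively by $D$.*

*Proof.* Write $d=\varphi(x,y)$ with $\varphi$ definable over $B$. Let $P$ be the set of realizations of $\operatorname{tp}(d/B)$.

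**Step 1: the family.** By exchange, every real in $\operatorname{dcl}(Bd)$ lies in $\operatorname{dcl}(B)$. The set $\{x':\exists y'\ \varphi(x',y')=d\}$ contains no such real, since $d$ is not definable over $B$ and one real. So its component $I$ containing $x$ is $B$-definable and is a $Bd$-atom. Likewise, $y$ lies in a $B$-definable $Bd$-atom $J$.

The pairs $xy$, $xd$ and $yd$ all have dimension $2$ over $B$. So $x$ and $y$ are interdefinable over $Bd$. This gives a $Bd$-definable monotone bijection $f_d:I\to J$ with $\varphi(x',f_d(x'))=d$ for all $x'\in I$.

If $x_0\in I$ is generic over $Bxy$, then $x,y,f_d(x_0)$ are pairwise independent but dependent over $Bx_0$. Hence the points of $I$ and $J$ are nontrivial.

Let $D'\supseteq P$ be the $B$-definable set of all $s$ for which the same formula defines a monotone bijection $f_s:I\to J$, in the same direction as $f_d$, with $\varphi(x',f_s(x'))=s$ for all $x'$. These graphs are pairwise disjoint, so pointwise comparison orders $D'$ linearly.

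The set $P\times I$ is a complete type over $B$. So for each $x'\in I$, the set $\{f_s(x'):s\in P\}$ is the set of realizations of a nonalgebraic type over $Bx'$. It is therefore open and convex.

Consider the set of $s\in D'$ such that the region between the graphs of $f_d$ and $f_s$ is covered by graphs from $D'$. This set contains $P$ and is unchanged if $d$ is replaced by another point of $P$. Hence it is $B$-definable. Remove its extreme points, if any, and call the result $D$. The family $(f_s)_{s\in D}$ satisfies (T1). In particular, evaluation at $x$ identifies $D$ with an open interval of $J$, and $D$ is a line.

**Step 2: $I$ remains an atom over $Bd_1\dots d_k$ for all $d_1,\dots,d_k\in P$.**

Suppose not. Take $k$ minimal and $u\in I\cap\operatorname{dcl}(Bd_1\dots d_k)$. Then $k\ge2$, and $I$ is an atom over $C=Bd_1\dots d_{k-1}$. By exchange, $u$ and $d_k$ are interdefinable over $C$. So there is a $C$-definable monotone bijection $\chi$ from $I$ onto a $C$-atom $Q\subseteq D$.

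Since $d_1\notin Q$, the interval $Q$ has an endpoint $z$ in $D$. The maps
$$\chi f_{d_1}^{-1}f_s\chi^{-1}\qquad(s\in D)$$
are increasing bijections of $Q$ with pairwise disjoint graphs. They tend to $z$ at $z$ and have distinct germs there. View $z$ as a point of $J$, so that it is nontrivial. Lemma 3.1 shows that $D$ is field-internal. Since $I$ and $J$ embed definably in $D$, the set $X=I\cup J\cup D$ is field-internal.

Put $G=\operatorname{Gal}(X/B)$. By Lemma 3.3, the stabilizer $G_d$ is transitive on $I$ and on $J$. Since $D\subseteq\operatorname{dcl}(BIJ)$, the group $G$ acts faithfully on $I\cup J$.

The pointwise stabilizer of $P$ is normal in $G$ and fixes $u$. So it fixes $I$ pointwise, and hence also $J=f_d(I)$. It is therefore trivial. Thus $G$ moves some point of $P$. The orbit of that point is a $B$-atom, so it equals $P$. Since $G_d\ne1$, Lemma 3.2 identifies the action on $P$ with that of some $\operatorname{Aff}^+(R)$. In particular, $G_d$ is abelian and is not contained in $[G,G]$.

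Every nontrivial normal subgroup of $\operatorname{Aff}^+(R)$ contains all translations. Hence $G$ acts faithfully on one of $I,J$, say on $I$. By Lemma 3.2 this action is also affine. An element of $G_d\setminus[G,G]$ then has exactly one fixed point in $I$, and the abelian group $G_d$ fixes that point. This contradicts the transitivity of $G_d$.

**Step 3: commutativity.** Let $\Lambda$ be the group generated by $\Sigma=\{f_d^{-1}f_s:s\in P\}$. By Step 2, each nonidentity element of $\Lambda$ moves all points of $I$ in the same direction. So $\Lambda$ acts freely, and pointwise comparison is a bi-invariant linear order on it. Identify $\lambda\in\Lambda$ with $\lambda(x)\in I$. Then $\Sigma$ is an open convex neighbourhood of the identity.

The centralizer of an element $\lambda$ meets each closed interval of $\Sigma$ in a definable set. If it contains an interval, then all its left cosets are open. Definable connectedness then shows that it contains $\Sigma$, so $\lambda$ is central.

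Given $\mu>1$ in $\Sigma$, choose $1<\alpha<\mu$. Then $\nu=\min(\alpha,\alpha^{-1}\mu)$ satisfies $1<\nu$ and $\nu^2\le\mu$. By iteration and saturation, there is $\lambda_0>1$ such that every $\lambda\in(1,\lambda_0)$ has all its positive powers below $\mu$. The centralizer of such a $\lambda$ meets $[1,\mu]$ in an infinite set, so it contains an interval, and $\lambda$ is central. Now every centralizer contains $(1,\lambda_0)$. Hence $\Lambda$ is abelian.

Thus (T2) holds for parameters in $P$. By compactness it holds after shrinking $D$ to a $B$-definable open interval containing $P$. ∎

**Corollary 4.3.** *Let $A_0\subseteq\mathbb U$ be small, and suppose some imaginary is not interdefinable over $A_0$ with a real tuple. Then there are a small real set $B\supseteq A_0$ and a $B$-definable translation family between $B$-atoms of nontrivial points, one of whose members lies in $\operatorname{dcl}(Bz)$ for no real $z$.*

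*Proof.* Let $e$ be such an imaginary, and put $A=\operatorname{dcl}(A_0e)\cap\mathbb U$. Then $e\notin\operatorname{dcl}(A)$. Proposition 4.1 gives $d\in\operatorname{dcl}(Ae)$ of dimension one over $A$. Choose reals with $d\in\operatorname{dcl}(Ax_1\dots x_n)$ and $n$ minimal. Since $\operatorname{dcl}(Ad)\cap\mathbb U=A$, exchange gives $n\ge2$. Apply Proposition 4.2 over $B=Ax_1\dots x_{n-2}$. ∎

**Proof of Theorem C.** Suppose that imaginaries are eliminated. A member of an $A$-definable translation family has dimension at most one over $A$. So it lies in $\operatorname{dcl}(A)$ or is interdefinable over $A$ with one real. Compactness gives the finite decomposition. The converse follows from Corollary 4.3 with $A_0=\emptyset$. ∎

## 5. Atoms over a model

**Proposition 5.1.** *Suppose that, for some $C\supseteq M$, there is a $C$-atom $I\subseteq\mathbb U$ consisting of nontrivial points. Then $M$ has a helix that does not split and whose Johnson quotient is not eliminable.*

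*Proof.* Let $P\supseteq I$ be the set of realizations of the common type over $M$ of the points of $I$. All points of $P$ are nontrivial.

**Step 1: both endpoints of any atom $I'\subseteq P$, over any set containing $M$, lie in $P$.**

An endpoint outside $M\cup\{\pm\infty\}$ lies in $P$, because the realizations of its type over $M$ form an open set meeting $I'$. There is at least one such endpoint, since $I'\cap M=\emptyset$. By symmetry, it remains to exclude $I'=(a,b)$ with $a\in P$ and $b\in M\cup\{+\infty\}$.

By (F2), the interval $(a,y)$ is a group-interval for $y$ close to $a$. Since $I'$ is an atom, this holds for all $y\in I'$. By (F5b), there are $a_1<b$ and a definable $g$ with $x<g(x)<b$ on $(a_1,b)$. As $M\prec\mathbb U$, we may take $a_1$ and $g$ over $M$. Then $a_1<a$, and $g(a)\in I'\cap\operatorname{dcl}(Ma)$. This is a contradiction.

From now on write $I=(a,b)$, with $a,b\in P$.

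**Step 2: the points of $P$ are field points.**

Suppose that they are linear. We first find an $M$-definable local midpoint operation.

Choose a linear neighbourhood inside $P$, and let $m_t(x,y)$ be its midpoint operation, defined over a real tuple $t$. Choose $c$ in this neighbourhood, generic over $Mt$. By Lemma 3.1, the germ of $m_t(c,\cdot)$ to the right of $c$ has finitely many conjugates over $Mc$. So this germ is $Mc$-definable.

Let $t'$ be an independent copy of $t$ over $Mc$, and let $y>c$ be infinitesimally close to $c$ over $Mctt'$. Then $m_t(c,y)=m_{t'}(c,y)$, while $t$ and $t'$ are independent over $Mcy$. Hence this value lies in $\operatorname{dcl}(Mcy)$. So there is an $M$-definable function $m$ such that $m(c,\cdot)$ and $m_t(c,\cdot)$ agree immediately to the right of $c$.

Since $c$ is generic over $Mt$, the same holds at every $x$ near $c$, and the right endpoint of the interval of agreement is continuous at $c$. Thus $m(x,y)=m_t(x,y)$ for all $x<y$ near $c$. By conjugation over $M$, *every point of $P$ has a linear neighbourhood in which $m(x,y)=(x+y)/2$ for $x<y$.*

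Put $h(x)=m(a,x)$. Near $a$, this function maps $I$ into $I$, is continuous and increasing, and satisfies $h(x)<x$. Since $I$ is a $C$-atom, $h$ is an increasing bijection of $I$, and $h(x)<x$ throughout.

Consider the following $C$-definable property of $x\in I$: for all $x'>x$ sufficiently close to $x$,
$$m(h(x'),x)=m\big(h(x),m(x,x')\big).$$
It holds near $a$, since in coordinates with $a=0$ both sides equal $x/2+x'/4$. So it holds throughout $I$.

Now use linear coordinates with $b=0$. For $x$ near $b$, the point $h(x)$ is also near $b$, and the identity reads
$$h(x')-x'/2=h(x)-x/2.$$
So $h(x)-x/2$ is constant near $b$. Its limit at $b$ is $0$. Hence $h(x)=x/2>x$ for negative $x$ near $0$, a contradiction.

**Step 3: there is an $M$-definable increasing bijection $\iota$ of $P$ such that $(x,\iota x)$ is a field-internal $Mx$-atom for every $x\in P$.**

Choose a $\emptyset$-definable family of fields on real intervals, one of which contains $a$. Let $a^*\le+\infty$ be the supremum of the union of those members that contain $a$. We claim that some interval $(a,a')$ with $a'\le a^*$ is an $Ma$-atom.

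If $(a,a^*)$ is not itself an $Ma$-atom, it contains some $a''\in\operatorname{dcl}(Ma)$. Then $X=(a,a'')$ is $Ma$-definable and field-internal, and it contains $I$. By Lemma 3.3(b), $I$ contains no fixed point of $\operatorname{Gal}(X/Ma)$. So $I$ lies in one orbit, which is an $Ma$-atom with left endpoint $a$. This proves the claim.

By Step 1, $a'\in P$. Write $a'=\iota a$ with $\iota$ definable over $M$. Since $P$ is a complete type, $\iota$ restricts to a monotone bijection of $P$ with $\iota x>x$. It is increasing because $\iota^2a>\iota a$.

The point $\iota a$ lies in a field. That field overlaps a field containing $a$, because $\iota a\le a^*$. The two fields cover $[a,\iota a]$ and are definably isomorphic by (F4). So $(a,\iota a)$ is field-internal. Conjugation over $M$ gives the statement for all $x\in P$.

**Step 4: for $x\in P$, the group $H_x=\operatorname{Gal}((x,\iota x)/Mx)$ is an affine group.**

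Put
$$\Omega=\bigcup_{n\in\mathbb N}[\iota^{-n}a,\iota^na].$$
Let $\Gamma$ be the group of $\sigma\in\operatorname{Aut}(\mathbb U/M)$ that preserve $\Omega$ and are definable on each closed interval with endpoints in $\Omega$. Its elements commute with $\iota$.

Let $x\in\Omega$. An automorphism over $Mx$ that is definable on $(x,\iota x)$ belongs to $\Gamma$, since it commutes with $\iota$. So the stabilizer $\Gamma_x$ induces exactly $H_x$ on $(x,\iota x)$. By Lemma 3.3, $\Gamma_x$ is transitive on $(x,\iota x)$, and hence also on $(\iota^{-1}x,x)$.

Take $x<y<\iota x$ in $\Omega$. Choose $g\in\Gamma_x$ with $g(y)>y$ and $g'\in\Gamma_y$ with $g'(x)<x$. The product $k=g'g$ satisfies
$$k(x)<x,\qquad k(y)>y,\qquad k(\iota x)<\iota x.$$
It is definable and continuous on $[x,\iota x]$. So it has fixed points $u\in(x,y)$ and $u'\in(y,\iota x)$. Both $y$ and $u'$ lie in $(u,\iota u)$, and $k$ moves $y$ but fixes $u'$. Hence $H_u$ does not act regularly.

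By Lemma 3.2 and conjugation, each $(x,\iota x)$ with $x\in P$ carries a field for which $H_x$ is the group $\operatorname{Aff}^+$.

**Step 5: the projective line.**

Identify $(a,\iota a)$ with such a field $R$. Put $\pi a=\infty$ and extend this identification $\iota$-periodically to a map $\pi:\Omega\to\mathbb P^1(R)$. This identifies $\Omega/\iota$ with $\mathbb P^1(R)$. The group $\Gamma$ induces on it a group $G$ of definable permutations preserving the cyclic order.

Suppose that $\sigma\in\Gamma$ induces an element of the stabilizer $G_\infty$. Then $\sigma a=\iota^na$ for some $n\in\mathbb Z$. Since $\Gamma_{\iota^na}=\Gamma_a$, the induced increasing permutation $\tau$ of $R$ normalizes $\operatorname{Aff}^+(R)$, and hence normalizes the translations. So $\tau-\tau(0)$ is additive. Being definable, it is $R$-linear. We conclude that $G_\infty=\operatorname{Aff}^+(R)$, and that this group is the image of $\Gamma_a$.

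The same argument at any $x\in\Omega$ shows that
$$\Gamma_x\text{ maps onto }G_{\pi x}.\tag{1}$$

For $y\in(a,\iota a)$, the group $\Gamma_y$ moves $\infty$. So $G$ is $2$-transitive. Choose $w\in G$ exchanging $0$ and $\infty$. It exchanges the positive and negative half-lines and is increasing on each. After composing with a dilation, we may assume $w(1)=-1$.

The element $w$ normalizes the stabilizer of the two points $0,\infty$, which is the group of positive dilations. So $w(\lambda z)=\psi(\lambda)w(z)$ for a decreasing automorphism $\psi$ of the multiplicative group $R^{>0}$. Since $w^2$ is a dilation, $\psi^2=\mathrm{id}$. Thus $\lambda\psi(\lambda)$ is fixed by $\psi$, whose only fixed point is $1$. Hence $\psi(\lambda)=1/\lambda$.

It follows that $w(z)=-1/z$ for $z>0$ and $w(z)=-c/z$ for $z<0$, where $c=w(-1)>0$. Then $w^2(1)=c$ and $w^2(-1)=-1/c$. Since $w^2$ is a dilation, $c=1$. Therefore
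$$G=G_\infty\cup G_\infty wG_\infty=\mathrm{PSL}_2(R).$$

For $x\in P$, let $E(x;y,z,y',z')$ say that some element of $[H_x,H_x]$ sends $y$ to $z$ and $y'$ to $z'$. The relation $E(a;\cdot)$ is $Ma$-definable, so one formula over $M$ defines $E$ for all $x\in P$. By (1), conditions (H1) and (H2) hold for every $x\in\Omega$ with the map $\pi$.

The map $\pi$ is definable on each closed interval of $\Omega$. So witnesses $(N,R,\pi)$ exist at $a$. The existence of witnesses in a fixed definable family is a first-order property of $a$ over $M$. It therefore holds on an $M$-definable open interval $W\supseteq P$, which we shrink so that $\iota$ is continuous and increasing on $W$, with $\iota x>x$. This gives a helix $(W,\iota,E)$ in $M$. It does not split, because $(a,\iota a)$ is an $Ma$-atom.

**Step 6: the Johnson quotient is not eliminable.**

As in [J2], we compare translations with dilations. Suppose that the quotient has an $M$-definable injection into some $\mathbb U^k$. Fix a point $(a,v)$ of the quotient. Dilations move $v$, so $\dim(v/Ma)=1$. Some coordinate $y=\theta(a,v)$ of the injection therefore lies outside $\operatorname{dcl}(Ma)$. By exchange,
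$$v\in\operatorname{dcl}(May).\tag{2}$$

The pair $(a,y)$ is generic in $\mathbb U^2$ over $M$. So it is interior to the $M$-definable set of all pairs $(x,\theta(x,v'))$. Hence $y=\theta(a',v')$ for some $a'\in(a,\iota a)$ and some $v'$. Translate the coordinate so that $\pi a'=0$. Then $\pi$ maps $(a,a')$ onto $R^{<0}$.

By (1), choose $\sigma_1,\sigma_3\in\Gamma_{a'}$ and $\sigma_2\in\Gamma_a$ inducing
$$\sigma_1:z\mapsto\frac z{1-z},\qquad \sigma_2:z\mapsto z-1,\qquad \sigma_3:z\mapsto\frac z{1+z/2}.$$
The first and third maps are translations of the affine line $\mathbb P^1(R)\setminus\{0\}$. So $\sigma_1$ and $\sigma_3$ fix $(a',v')$. Similarly, $\sigma_2$ fixes $(a,v)$. All three therefore fix $y$.

The maps $\sigma_1,\sigma_3$ preserve $(\iota^{-1}a',a')$, and $\sigma_2$ preserves $(a,\iota a)$. Applied in order, $\sigma_1,\sigma_2,\sigma_3$ take $a$ to the point of $(a,a')$ with coordinate $-1$, then to the point of $(a,a')$ with coordinate $-2$, and then back to $a$.

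So $\sigma=\sigma_3\sigma_2\sigma_1$ fixes $M$, $a$ and $y$. By (2), it fixes $v$. But $\sigma$ induces $z\mapsto4z-2$, which multiplies $v$ by $4$. This is a contradiction. ∎

**Proof of Theorem A.** Consider the condition:

$(*)$ *No atom in $\mathbb U$ over a set containing $M$ contains a nontrivial point.*

By Corollary 4.3, $(*)$ implies that every imaginary is interdefinable over $M$ with a real tuple. Compactness then gives condition 1. The implications $1\Rightarrow2\Rightarrow3$ are immediate. Proposition 5.1 gives $3\Rightarrow(*)$ and $4\Rightarrow(*)$.

Finally, assume $(*)$ and let $(W,\iota,E)$ be a helix in $M$. For $x\in W(\mathbb U)$, the interval $(x,\iota x)$ consists of field points, by (H1). So it meets $\operatorname{dcl}(Mx)$. By compactness the helix splits. ∎

**Proof of Corollary B.** (1) Without a definable infinite field there are no helices.

(2) By compactness, $M$ has definable Skolem functions exactly when there is no atom in $\mathbb U$ over any set containing $M$. Atoms are infinite. So this follows from $(*)$ if there are only finitely many trivial points.

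Conversely, suppose there are no such atoms. Then $(*)$ holds, so $M$ has parametric elimination of imaginaries. Let $a\in\mathbb U\setminus M$, let $b>a$ be infinitesimally close to $a$ over $Ma$, and choose $c\in(a,b)\cap\operatorname{dcl}(Mab)$. Then $b,c\notin\operatorname{dcl}(Ma)$.

Suppose that $c=g(b)$ with $g$ definable over $M$. Then $g$ is an increasing permutation of the realizations of $\operatorname{tp}(a/M)$, with $g(x)<x$. This gives $a<g^{-1}(a)<b$, contrary to the choice of $b$.

So $a,b,c$ are pairwise independent but dependent over $M$, and $a$ is nontrivial. The trivial points thus form a type-definable subset of the small set $M$. By saturation this set is finite. ∎

## 6. Coordinatization

First, *a translation family $F$ is an affine interval*, under pointwise order and the relation $f^{-1}g=h^{-1}k$.

Indeed, fix $f_0\in F$. By (T2), the set $f_0^{-1}F$ generates an abelian group $\Lambda$. If $\lambda\in\Lambda$ fixes $x$, then it fixes every point of $\{f_0^{-1}f(x):f\in F\}$, which is a neighbourhood of $x$. So the fixed set of $\lambda$ is definable and clopen, and $\lambda=1$. Hence $\Lambda$ acts freely and is ordered by evaluation. By (T1), $f_0^{-1}F$ is a line and is convex in $\Lambda$.

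Call a definable relation that makes a line an affine interval an *affine structure* on that line.

**Lemma 6.1.** *Let $\alpha,\beta$ be affine structures on a line $D$.*

* (a) *If they agree near every point, then they are equal.*
* (b) *If they agree near no point, then $D$ is field-internal.*

*Proof.* Choose $o\in D$ with a neighbourhood in definable monotone bijection with a real interval. The corresponding real point is nontrivial. Let $\tau_z$ and $\tau'_z$ be the partial $\alpha$- and $\beta$-translations taking $o$ to $z$. Let $\gamma_z$ be the right germ of $(\tau'_z)^{-1}\tau_z$ at $o$. Then $\gamma_z=\gamma_w$ exactly when the two translations taking $z$ to $w$ have the same right germ at $z$.

We claim that if $z\mapsto\gamma_z$ is constant on an open interval $N$, then $\alpha=\beta$ on $N$. Let $\lambda$ be a partial $\alpha$-translation. On the interval $N\cap\lambda^{-1}N$, call $z,z'$ equivalent if $\lambda z-z=\lambda z'-z'$ in the sense of $\beta$. The classes are definable and closed, and each contains a right neighbourhood of each of its points. So there is only one class. Hence $\alpha\subseteq\beta$ on $N$, and the claim follows by symmetry.

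In case (a), the definable map $z\mapsto\gamma_z$ is locally constant, hence constant, and the claim applies with $N=D$. In case (b), the claim shows that this map is finite-to-one. Its image is infinite, so it is field-internal by Lemma 3.1. Therefore $D$ is field-internal. ∎

**Proof of Theorem D.** By Proposition 4.1 and induction on $\dim(e/B)$, it suffices to prove the following.

*Let $d\notin\operatorname{dcl}(B)$ lie on a one-dimensional $B$-definable line $D$. Then $d$ is interdefinable over $B$ with a real or with a point of a $B$-definable affine interval.*

Choose reals with $d\in\operatorname{dcl}(Bx_1\dots x_r)$ and $r$ minimal. The $x_i$ are independent over $B$. If $r=1$, use exchange. If $r=2$, use Proposition 4.2. So assume $r\ge3$, and let $P$ be the set of realizations of $\operatorname{tp}(d/B)$.

No point of $P$ is definable over $B$ and $r-1$ reals. Since $P$ is convex, compactness gives:

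$(\ddagger)$ *A subset of $D$ definable over $B$ and $r-1$ reals either contains or misses some $B$-definable open interval containing $P$.*

Apply Proposition 4.2 over $Bc$, where $c=(x_1,\dots,x_{r-2})$. It gives a translation family $(f_s)$ whose parameter set contains $P$, by $(\ddagger)$. For a fixed real $x$ in its domain, $s\mapsto f_s(x)$ is injective and definable over $Bcx$. By monotonicity and $(\ddagger)$, this map is continuous and strictly monotone on a $B$-definable open interval $D_0\supseteq P$ of $D$.

So $s\mapsto f_s$ maps $D_0$ monotonically onto an interval of the translation family. This defines an affine structure $\alpha_c$ on $D_0$. The conditions just used are first-order in $c$ over $B$. Hence we obtain affine structures $\alpha_{c'}$ on $D_0$ for all $c'$ in a $B$-definable open cell $S\ni c$.

**Case 1.** *Whenever $c',c''\in S$ differ in only one coordinate, $\alpha_{c'}$ and $\alpha_{c''}$ agree near $d$.*

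Agreement near $d$ is a definable equivalence relation on $S$. Every box in $S$ lies in one class, so the classes are open. Since $S$ is definably connected, there is one class.

The set of $z\in D_0$ such that any two of the structures agree near $z$ is $B$-definable and contains $d$. So it contains a $B$-definable open interval $D_1\ni d$. By Lemma 6.1(a), all the $\alpha_{c'}$ coincide on $D_1$. Their common restriction is a $B$-definable affine structure.

**Case 2.** *Some $c',c''\in S$ differing in only one coordinate give structures that do not agree near $d$.*

The set of points near which these two structures agree is definable over $B$ and $r-1$ reals. By $(\ddagger)$, it misses a $B$-definable open interval $D_1$ with $P\subseteq D_1\subseteq D_0$. By Lemma 6.1(b), $D_1$ is field-internal. Let $G$ and $K$ be given by Lemma 3.3.

If $G$ fixes $d$, then $d\in\operatorname{dcl}(BK)$. Definable choice in $K$ gives a tuple $k$ from $K\cap\operatorname{dcl}(Bd)$ with $d\in\operatorname{dcl}(Bk)$. By exchange, $d$ is interdefinable over $B$ with one coordinate of $k$. The field $K$ is a $B$-definable affine interval under addition.

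If $G$ moves $d$, then the orbit of $d$ is a $B$-definable interval. By Lemma 3.2, the group induced on this orbit, or its commutator subgroup, is a $B$-definable abelian group acting regularly by increasing maps. This makes the orbit a $B$-definable affine interval. ∎
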